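\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\renewcommand{\L}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title{Nonlinear Hitsuda-Skorokhod equations for\\ L\'evy-driven Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve nonlinear stochastic differential equations in the Hitsuda-Skorokhod calculus of continuous Volterra processes driven by a square-integrable pure jump L\'evy process. For fractional L\'evy processes and bounded Lipschitz coefficients we find the following. If the jumps have one sign and the noise coefficient is monotone in the matching direction, then there is a unique global solution with absolutely convergent Malliavin trace. It has continuous paths and is the limit of the equations with finitely many jumps. In every other case these approximations are unstable. Without the trace condition a global adapted solution always exists, and there are infinitely many unless the noise coefficient is constant.
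\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification:} 60H10, 60G22, 60H07

\noindent{\bf Keywords:} Convex integration, Fractional L\'evy process, Poisson space, Skorokhod integral, Stochastic differential equation

\section{Introduction}

This paper is about the equation
\begin{equation}\label{sde}
X(t)=\xi+\int_0^t b(X(r))\,\dd r+\int_0^t\sigma(X(r))\,M^\diamond(\dd r),\qquad t\in[0,T],
\end{equation}
where $M(t)=\int_{-\infty}^t f(t,s)\,L(\dd s)$ is a L\'evy-driven Volterra process and the diamond denotes the Hitsuda-Skorokhod integral. The leading example is the fractional L\'evy process of \cite{Mar06}. There $L$ is centred, square-integrable and without Gaussian part, and
\[
f(t,s)=\frac{(t-s)_+^d-(-s)_+^d}{\Gamma(d+1)},\qquad 0<d<\tfrac12 .
\]

These processes combine long memory with non-Gaussian laws, and in general they are not semimartingales \cite{BLS12}. Bender and Marquardt \cite{BM08} and Bender, Knobloch and Oberacker \cite{BKO15} constructed the integral in \eqref{sde} and proved It\=o formulas for functions of $M$. Unlike the pathwise integral used in \cite{FK11}, this integral is centred, so that $b$ alone describes the mean rate of change. However, the calculus has had no counterpart of It\=o's existence and uniqueness theorem. Picard iteration in $\L^2$ does not close, because an estimate of the integral requires a Malliavin derivative of the integrand, whose estimate requires a second derivative, and so on.

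Linear anticipating equations with jumps are solved, for various notions of integral, in \cite{Pri96,LMV12}, and Skorokhod equations for a standard Poisson process are studied in \cite{LRT96}. For fractional L\'evy noise, L\"u and Dai \cite{LD13} obtain distribution-valued solutions. They assume that the coefficients are Lipschitz maps on a space of stochastic distributions, which does not follow from Lipschitz continuity of real functions. For fractional Brownian motion, linear noise coefficients are treated in \cite{JM09}, and Hu \cite{Hu18} solves the nonlinear equation up to a positive random time. We know of no earlier global, square-integrable solution of \eqref{sde} for a fractional L\'evy process and nonlinear $\sigma$.

For a fractional L\'evy process with L\'evy measure $\nu$ and bounded Lipschitz $b$ and $\sigma$, our results read as follows.
\begin{itemize}
\item Suppose that
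\begin{equation}\label{sign0}
x\,\sigma'(y)\ge0\quad\text{for $\nu$-a.e.\ $x$ and Lebesgue-a.e.\ $y$.}
\end{equation}
Then, for every constant initial value and a dense class of random ones, \eqref{sde} has exactly one \emph{regular} solution. This means a solution whose Malliavin trace converges absolutely. It has continuous paths, obeys an It\=o formula and a comparison principle, and depends Lipschitz continuously on $\xi$ in $\L^1$. It is the limit of the equations in which only finitely many jumps are kept (Theorem~\ref{t.wp}).
\item Condition \eqref{sign0} is sharp for each pair $(\nu,\sigma)$. Whenever it fails, these approximations can diverge on every time interval, for initial values arbitrarily close to a constant (Theorem~\ref{t.inst}).
\item With or without \eqref{sign0}, equation \eqref{sde} has a global adapted solution in the sense of \cite{BKO15} for every constant initial value. Unless $\sigma$ is constant, it has infinitely many (Theorem~\ref{t.wild}). In particular, regularity cannot be omitted from the first statement.
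\end{itemize}
The theorems cover more general kernels. For moving averages with a nondecreasing kernel and non-constant $\sigma$, uniqueness among all solutions holds if and only if $L$ has finite variation and the kernel is bounded. We treat scalar equations with bounded $\sigma$, continuous $M$ and no Gaussian part throughout.

In the Gaussian case, Hu \cite{Hu18} viewed the equation as a first order hyperbolic equation in infinitely many variables. On Poisson space it becomes a difference scheme for such an equation, and \eqref{sign0} says that the scheme is upwind. Our first proof adapts the $\L^1$ method of Kruzhkov, Kuznetsov, and Crandall and Majda \cite{Kru70,Kuz76,CM80}, although no entropy condition is needed here. A similar monotonicity assumption appears in the Yamada-Watanabe theory for It\=o equations with positive jumps \cite{FL10}. The third result uses convex integration as developed by De Lellis and Sz\'ekelyhidi \cite{DS10}. The oscillating building blocks are travelling waves in the number of jumps that are very small or lie in the remote past.

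Section 2 introduces the kernels. Section 3 recalls the integral and proves an It\=o formula for regular processes. Sections 4, 5 and 6 contain the three theorems, and two technical lemmas are proved in the appendix.

\section{Set-up}

Fix $T>0$. Let $L$ be a two-sided centred L\'evy process without Gaussian part whose L\'evy measure $\nu\ne0$ on $\R_0=\R\setminus\{0\}$ has a finite second moment. Its jump measure $N$ is a Poisson random measure on $Z=\R_0\times\R$ with intensity $\mu(\dd z)=\nu(\dd x)\,\dd s$, where $z=(x,s)$. For $g\in\L^2(\mu)$ we write $\|g\|$ for its norm and $I(g)=\int g\,\dd(N-\mu)$. All random variables are functions of $N$, and $\L^p$ stands for $\L^p(\P)$.

For a Borel set $A\subset Z$ let $\F^A$ be generated by the restriction of $N$ to $A$, and let $\F_t=\F^{\{s\le t\}}$. A \emph{window} is a Borel set of finite $\mu$-measure. An \emph{exhaustion} is an increasing sequence of windows with union $Z$. A random variable is \emph{local} if it is bounded and $\F^A$-measurable for some window $A$.

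\begin{definition}
The class $\mathcal K_0$ consists of the kernels $f(t,s)=\int_0^t\dot f(r,s)\,\dd r$, where $\dot f$ is measurable, $\dot f(r,s)=0$ for $s\ge r$, and
\[
\int_\R\Big(\int_0^T|\dot f(r,s)|\,\dd r\Big)^2\dd s<\infty .
\]
The subclass $\mathcal K_1$ consists of those $f\in\mathcal K_0$ with $\dot f(r,s)=k(r-s)$ for some $k\ge0$ that vanishes on $(-\infty,0]$ and is not a.e.\ zero.
\end{definition}

For $f\in\mathcal K_0$ we put
\[
h_t(z)=xf(t,s),\qquad \dot h_t(z)=x\dot f(t,s),\qquad H_t=\int_0^t|\dot h_r|\,\dd r,\qquad H=H_T .
\]
Then $H\in\L^2(\mu)$ and $M(t)=I(h_t)$, and we may assume that $H$ is finite everywhere. For $f\in\mathcal K_1$ let $K(u)=\int_0^u k(v)\,\dd v$. Then $f(t,s)=K(t-s)-K(-s)$, which is square-integrable in $s$ for every $t>0$. The numbers
\begin{equation}\label{mpm}
m_\pm:=\int_Z\dot h_t^{\pm}\,\dd\mu=K(\infty)\int_{\R_0}x^\pm\,\nu(\dd x)\in[0,\infty]
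\end{equation}
do not depend on $t$, where $0\cdot\infty=0$. The fractional kernel lies in $\mathcal K_1$, with $k(u)=u^{d-1}/\Gamma(d)$ for $u>0$ and $K(\infty)=\infty$.

For a window $A$ the process $M^A(t)=I(h_t\1_A)$ has absolutely continuous paths. The next lemma is proved in the appendix.

\begin{lemma}\label{l.max}
There is a universal constant $C$ with $\E\sup_{r\le t}|M^A(r)|\le C\|H_t\1_A\|$ for all windows $A$ and $t\le T$. Hence $M$ has a continuous modification, and $M^{A_n}\to M$ uniformly in probability along every exhaustion.
\end{lemma}

Throughout, $b$ is Lipschitz with constant $\ell_b$, and $\sigma$ is bounded and Lipschitz with constant $\ell$. We set $\ell_\pm=\|(\sigma')^\pm\|_\infty$ and abbreviate the dominated convergence theorem by DCT.

\section{Hitsuda-Skorokhod integrals and an It\=o formula}

\subsection{The integral}

For the following standard facts see \cite{Las16}. The difference operator is $D_zG=G(N+\delta_z)-G(N)$. Mecke's formula states that
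\[
\E\int_Z U(z,N-\delta_z)\,N(\dd z)=\int_Z\E\, U(z,N)\,\mu(\dd z)
\]
for nonnegative or integrable $U$. In particular, $G_n\to G$ a.s.\ implies $DG_n\to DG$ $\mu\otimes\P$-a.e. If $U$ is integrable on $A\times\Omega$, we define
\[
\delta_A(U)=\int_A U(z,N-\delta_z)\,N(\dd z)-\int_A U(z,N)\,\mu(\dd z).
\]
By Mecke's formula, for bounded $G$,
\begin{equation}\label{dual}
\E|\delta_A(U)|\le2\int_A\E|U(z)|\,\mu(\dd z),\qquad \E[G\,\delta_A(U)]=\int_A\E[U(z)D_zG]\,\mu(\dd z).
\end{equation}
The Kabanov-Skorokhod integral $\delta$ is the adjoint of the closed operator $D$ from $\L^2$ to $\L^2(\mu\otimes\P)$. The Wick exponentials $\exp^\diamond(I(g))$ span a core of $D$, by the chaos expansion. The local variables form another core, by conditioning along an exhaustion and truncating.

Let $S\Phi(g)=\E[\Phi\exp^\diamond(I(g))]$ be the $S$-transform. In \cite[Section 3.2]{BKO15}, a variable $\Phi\in\L^2$ is declared to be $\int_0^tY(r)\,M^\diamond(\dd r)$ if
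\[
S\Phi(g)=\int_0^t S(Y(r))(g)\,\frac{\dd}{\dd r}S(M(r))(g)\,\dd r
\]
for all $g$ in a dense subspace of $\L^2(\mu)$. Here $S(M(r))(g)=\int h_rg\,\dd\mu$. If $Y$ is bounded in $\L^2$, both sides are continuous in $g$. Since $D_z\exp^\diamond(I(g))=g(z)\exp^\diamond(I(g))$, the definition then says that $\Phi=\delta(\int_0^t\dot h_rY(r)\,\dd r)$. Equivalently,
\begin{equation}\label{def}
\E[\Phi G]=\int_0^t\int_Z\dot h_r(z)\,\E[Y(r)D_zG]\,\mu(\dd z)\,\dd r\qquad\text{for all local }G.
\end{equation}
We will also use that, for a bounded $\F^A$-measurable $G$ with $A$ a window and for $g\in\L^2(\mu)$,
\begin{equation}\label{simple}
\delta(Gg)=\delta_A(Gg)+G\,I(g\1_{A^c}),\qquad \|\delta(Gg)\|_{\L^2}\le C(A)\|G\|_\infty\|g\|.
\end{equation}

\begin{definition}
Let $\xi\in\L^2$ be $\F_0$-measurable. A \emph{solution} of \eqref{sde} is a measurable adapted process $X$, bounded in $\L^2$, for which \eqref{sde} holds a.s.\ for each $t$. Solutions that are modifications of each other are identified. A process $X$ is \emph{regular} if
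\begin{equation}\label{trace}
\int_0^T\int_Z|\dot h_r(z)|\,\E|D_zX(r)|\,\mu(\dd z)\,\dd r<\infty .
\end{equation}
The initial value $\xi$ is \emph{regular} if $\int_Z H(z)\,\E|D_z\xi|\,\mu(\dd z)<\infty$.
\end{definition}

Constants and local variables are regular initial values. Condition \eqref{trace} ensures absolute convergence of the trace term by which the Hitsuda-Skorokhod integral differs from a pathwise one, cf.\ \eqref{pathwise} below.

\subsection{An It\=o formula for regular processes}

\begin{proposition}\label{p.ito}
Let $w$ be regular and bounded in $\L^2$, and suppose that for every $t$
\[
w(t)=w(0)+\int_0^t\beta(r)\,\dd r+\delta\Big(\int_0^tU_r\,\dd r\Big),
\]
where $\beta$ is bounded in $\L^2$ and $|U_r(z)|\le C|\dot h_r(z)|$. If $\varphi\in C^1(\R)$ has a Lipschitz derivative and $G$ is local, then
\begin{equation}\label{ito}
\begin{aligned}
\E[G\varphi(w(t))]={}&\E[G\varphi(w(0))]+\int_0^t\E[G\varphi'(w(r))\beta(r)]\,\dd r\\
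&+\int_0^t\int_Z\E\big[U_r(z)\,D_z\big(G\varphi'(w(r))\big)\big]\,\mu(\dd z)\,\dd r .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be $\F^{A_0}$-measurable, and let $A\supset A_0$ be a window. Denote conditional expectation given $\F^A$ by a bar. It amounts to integrating out the points outside $A$, so it commutes with $D_z$ for $z\in A$. Testing with bounded $\F^A$-measurable variables and using \eqref{dual} gives
\[
\bar w(t)=\bar w(0)+\int_0^t\big(\bar\beta(r)+\delta_A(\bar U_r)\big)\,\dd r .
\]
Thus $\bar w$ has an absolutely continuous version, to which the ordinary chain rule applies. For $z\in A$ we have
\begin{equation}\label{dom}
\E\big|D_z\big(G\varphi'(\bar w(r))\big)\big|\le C'\big(\1_{A_0}(z)+\E|D_zw(r)|\big),
\end{equation}
with $C'$ independent of $A$. By \eqref{trace} and $\int_AH\,\dd\mu<\infty$, Mecke's formula therefore extends the duality in \eqref{dual} to the variable $G\varphi'(\bar w(r))$. We obtain \eqref{ito} with $\bar w$ in place of $w$ and $A$ in place of $Z$. The bars on $\beta$ and $U$ can be dropped because the other factors are $\F^A$-measurable.

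Now let $A$ run through an exhaustion. By martingale convergence, $\bar w(r)\to w(r)$ in $\L^2$, and $D_z\bar w(r)\to D_zw(r)$ in $\L^1$ whenever $\E|D_zw(r)|<\infty$. The DCT applies in view of \eqref{dom}.
\end{proof}

\begin{remark}
For $w=M$ the last integrand is $\dot h_r(z)$ times the expectation of
\[
\varphi'(M(r)+h_r(z))D_zG+G\big(\varphi'(M(r)+h_r(z))-\varphi'(M(r))\big).
\]
The two summands give the Skorokhod term and the $\nu(\dd x)\,\dd s$-term of the It\=o formula in \cite[Section 4]{BKO15}.
\end{remark}

\section{Well-posedness}

For a window $A$, keeping only the jumps in $A$ leads to the \emph{truncated equation}
\begin{equation}\label{trunc}
X^A(t)=\xi+\int_0^tb(X^A(r))\,\dd r+\int_0^t\delta_A\big(\dot h_r\,\sigma(X^A(r))\big)\,\dd r .
\end{equation}
Put
\[
\kappa_A(t)=\int_A\big(\ell_-\dot h_t^++\ell_+\dot h_t^-\big)\,\dd\mu,\qquad C_A=\exp\Big(\ell_bT+2\int_0^T\kappa_A(t)\,\dd t\Big).
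\]
These are meaningful for $A=Z$ as well. The \emph{sign condition} is
\begin{equation}\label{sign}
\int_0^T\kappa_Z(t)\,\dd t<\infty .
\end{equation}
For $f\in\mathcal K_1$ it means $\ell_-m_++\ell_+m_-<\infty$. For the fractional kernel it is equivalent to \eqref{sign0}, and then $\kappa_Z=0$.

\begin{theorem}\label{t.wp}
Let $f\in\mathcal K_0$ and assume \eqref{sign}.
\begin{enumerate}[\rm(i)]
\item For every regular $\xi$, equation \eqref{sde} has exactly one regular solution $X$. It is continuous in $\L^2$ and has a modification with continuous paths. Along every exhaustion, $X^{A_n}\to X$ in $C([0,T];\L^1)$ and uniformly in probability.
\item Two regular solutions with regular initial values satisfy $\E|X(t)-X'(t)|\le C_Z\,\E|\xi-\xi'|$. If $\kappa_Z=0$ and $\xi\le\xi'$, then $X\le X'$.
\item For every $\F_0$-measurable $\xi\in\L^1$, the sequence $X^{A_n}$ converges in $C([0,T];\L^1)$ to a limit that does not depend on the exhaustion.
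\end{enumerate}
\end{theorem}

Let us first explain the role of \eqref{sign}. For two solutions write $w=X-X'$ and $\sigma(X)-\sigma(X')=aw$, where $-\ell_-\le a\le\ell_+$. Formally, \eqref{ito} with $\varphi=|\cdot|$ gives
\[
\frac{\dd}{\dd t}\E|w|\le\ell_b\E|w|+\int_Z\dot h_t(z)\,\E[a\,wD_z\sgn w]\,\mu(\dd z).
\]
Since $-2|w|\le wD_z\sgn w\le0$, the last term is at most $2\kappa_Z(t)\E|w|$. No derivative of $w$ remains. The same estimate applies to $D_zX$, which closes the hierarchy of Malliavin derivatives at the first step. We make this rigorous first for \eqref{trunc}.

\begin{lemma}\label{l.trunc}
For every window $A$ and $\F_0$-measurable $\xi\in\L^1$, equation \eqref{trunc} has a unique solution in $C([0,T];\L^1)$. It is adapted and has absolutely continuous paths, and it is bounded in $\L^2$ if $\xi\in\L^2$. Moreover,
\begin{align}
\E|X^A(t)-X'^A(t)|&\le C_A\,\E|\xi-\xi'|,\label{stab}\\
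\E|D_zX^A(t)|&\le C_A\big(\E|D_z\xi|+\|\sigma\|_\infty H(z)\big).\label{bv}
\end{align}
If $\kappa_A=0$, then $\xi\le\xi'$ implies $X^A\le X'^A$.
\end{lemma}

\begin{proof}
Fix a representative of $\xi$ that depends only on the points with $s\le0$. For each configuration, \eqref{trunc} is the ordinary differential equation
\[
\dot X(t,N)=b(X(t,N))-\sigma(X(t,N))\int_A\dot h_t\,\dd\mu+\int_A\dot h_t(z)\,\sigma(X(t,N-\delta_z))\,N(\dd z).
\]
It is solved by induction on $N(A)$. The solution is adapted because $\dot h_t(z)=0$ for $s\ge t$. Its supremum is at most $e^{\ell_bT}\big(|\xi|+|b(0)|T+\|\sigma\|_\infty\int_AH\,\dd(N+\mu)\big)$, which gives the integrability. Uniqueness follows from \eqref{dual} and Gronwall's lemma.

The difference $w$ of two solutions satisfies $\dot w=b(X^A)-b(X'^A)+\delta_A(\dot h_taw)$ with $a$ as above. As $|w|$ has derivative $\sgn(w)\dot w$ for a.e.\ $t$, \eqref{dual} yields
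\[
\frac{\dd}{\dd t}\E|w|\le\ell_b\E|w|+\int_A\dot h_t(z)\,\E[a\,wD_z\sgn w]\,\mu(\dd z)\le(\ell_b+2\kappa_A(t))\,\E|w| .
\]
This proves \eqref{stab}. Using $w^+$ and $\1_{\{w>0\}}$ instead proves the comparison. Finally, $X^A(\cdot,N+\delta_z)$ solves \eqref{trunc} with initial value $\xi+D_z\xi$ and the additional drift $\1_A(z)\dot h_t(z)\sigma(X^A(t))$. The same computation therefore gives \eqref{bv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wp}]
Let $\xi$ be regular and put $g(z)=C_Z(\E|D_z\xi|+\|\sigma\|_\infty H(z))$. Then $\int Hg\,\dd\mu<\infty$, and $\E|D_zX^A(t)|\le g(z)$ for all $A$ and $t$. The proof has three parts.

\underline{Part I: an error estimate.} Let $Y$ be either $X^{A'}$ for a window $A'\supset A$, or a regular solution of \eqref{sde}, in which case we set $A'=Z$. The difference $w=Y-X^A$ satisfies the assumptions of Proposition~\ref{p.ito} with $\beta=b(Y)-b(X^A)$ and
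\[
U_r(z)=\dot h_r(z)\big(\1_A(z)\,a(r)w(r)+\1_{A'\setminus A}(z)\,\sigma(Y(r))\big),\qquad-\ell_-\le a\le\ell_+ .
\]
Take $G=1$, $\varphi(0)=0$ and $\varphi'(y)=(-1)\vee(y/\eps)\wedge1$. Then $|y|-\eps\le\varphi(y)\le|y|$. Distinguishing the cases $|y|\ge\eps$ and $|y|<\eps$, we see that
\[
-2|y|\le y\big(\varphi'(y')-\varphi'(y)\big)\le\eps\wedge|y'-y|\qquad\text{for all }y,y'\in\R .
\]
Consequently,
\[
\dot h_r(z)\,a\,wD_z\varphi'(w)\le2\big(\ell_-\dot h_r^+(z)+\ell_+\dot h_r^-(z)\big)|w|+\ell\,|\dot h_r(z)|\,(\eps\wedge|D_zw|).
\]
For $z\notin A$ we use $|D_z\varphi'(w)|\le|D_zw|/\eps$. With $\gamma_r(z)=\E|D_zw(r)|$, formula \eqref{ito} and Gronwall's lemma give
\begin{equation}\label{error}
\sup_{t\le T}\E|w(t)|\le C_Z\Big(\eps+\ell\int_0^T\!\!\int_Z|\dot h_r|\,(\eps\wedge\gamma_r)\,\dd\mu\,\dd r+\frac{\|\sigma\|_\infty}{\eps}\int_0^T\!\!\int_{A^c}|\dot h_r|\,\gamma_r\,\dd\mu\,\dd r\Big).
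\end{equation}
Here $\gamma_r\le2g$ in the first case and $\gamma_r(z)\le g(z)+\E|D_zY(r)|$ in the second. Both bounds are independent of the windows and integrable against $|\dot h_r|$. By the DCT, the right-hand side tends to zero if we let first $A\uparrow Z$ and then $\eps\downarrow0$.

\underline{Part II: existence and uniqueness.} By Part I, $X^{A_n}$ converges in $C([0,T];\L^1)$ to some $X$, and every regular solution equals $X$. Formula \eqref{ito} with $\varphi(y)=y^2$ gives
\begin{equation}\label{energy}
\begin{aligned}
\E X^A(t)^2={}&\E\xi^2+2\int_0^t\E[X^A(r)b(X^A(r))]\,\dd r\\
&+2\int_0^t\!\!\int_A\dot h_r(z)\,\E[\sigma(X^A(r))D_zX^A(r)]\,\mu(\dd z)\,\dd r .
\end{aligned}
\end{equation}
The last term is at most $2\|\sigma\|_\infty\int Hg\,\dd\mu$. Hence the $X^A$, and by Fatou's lemma also $X$, are bounded in $\L^2$.

For local $G$ the field $DG$ is bounded and supported in a window. So we can test \eqref{trunc} with $G$ and pass to the limit, which shows by \eqref{def} that $X$ solves \eqref{sde}. Along a subsequence, $D_zX^{A_n}(t)\to D_zX(t)$ a.e. Thus $\E|D_zX(t)|\le g(z)$ a.e., and $X$ is regular. Now \eqref{energy} holds for $X$ with $A=Z$, so $\E X(t)^2$ is continuous. Together with continuity in $\L^1$ this gives continuity in $\L^2$.

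Assertion (ii) follows from Lemma~\ref{l.trunc} in the limit. Assertion (iii) follows from \eqref{stab} and the density of the local variables.

\underline{Part III: paths.} Write $X_n=X^{A_n}$ and $M_n=M^{A_n}$. Equation \eqref{trunc} reads
\begin{equation}\label{pathwise}
\dot X_n=\sigma(X_n)\dot M_n+W_n,\qquad W_n=b(X_n)-\int_{A_n}\dot h_t(z)\big(\sigma(X_n(t,N))-\sigma(X_n(t,N-\delta_z))\big)N(\dd z).
\end{equation}
Any subsequence has a further one along which $D_z\sigma(X_n(t))\to D_z\sigma(X(t))$ a.e. These differences are bounded, and $\E|D_z\sigma(X_n(t))|\le\ell g(z)$. By Mecke's formula and the DCT, $W_n$ converges in $\L^1(\dd t\otimes\P)$. Passing to a subsequence again, we may assume that almost surely $W_n$ converges in $\L^1(\dd t)$, $M_n\to M$ uniformly, and $X_n(t)\to X(t)$ for rational $t$.

Following Doss \cite{Dos77}, let $\Theta$ be the flow defined by $\partial_m\Theta(m,y)=\sigma(\Theta(m,y))$ and $\Theta(0,y)=y$. It is Lipschitz in $y$ with constant $e^{\ell|m|}$. By the flow property and \eqref{pathwise}, for fixed $t_0$ the absolutely continuous function $r\mapsto\Theta(M_n(t_0)-M_n(r),X_n(r))$ has derivative at most $e^{\ell|M_n(r)-M_n(t_0)|}|W_n(r)|$ in modulus. Therefore, for $t>t_0$,
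\[
|X_n(t)-X_n(t_0)|\le\|\sigma\|_\infty|M_n(t)-M_n(t_0)|+e^{2\ell\sup|M_n|}\int_{t_0}^t|W_n(r)|\,\dd r .
\]
So the $X_n$ are a.s.\ equicontinuous and converge uniformly to a continuous modification of $X$. As the initial subsequence was arbitrary, the proof is complete.
\end{proof}

\section{Necessity of the sign condition}

\begin{theorem}\label{t.inst}
Let $f\in\mathcal K_1$ and suppose that \eqref{sign} fails. Then there are $y_0\in\R$ and $c>0$ with the following property. For every $\eps>0$ there are an $\F_0$-measurable $\xi$ with $|\xi-y_0|\le\eps$, an exhaustion $(A_j)$ and times $t_j\to0$ such that
\[
\E|X^{A_j}(t_j)-\xi|\ge c\qquad\text{for all }j.
\]
In particular, for no $\tau>0$ does a subsequence of $X^{A_j}$ converge in $C([0,\tau];\L^1)$.
\end{theorem}

Thus, for $f\in\mathcal K_1$, assertion (iii) of Theorem~\ref{t.wp} is equivalent to \eqref{sign}. Theorem~\ref{t.inst} does not assert that regular solutions fail to exist.

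The instability is carried by the parity of the number of points in a large window. We first describe these windows, which are also used in Section 6. Fix $\tau_0>0$ with $K(\tau_0)<K(\infty)$. For $t_0\ge0$ set
\begin{equation}\label{blocks}
B_n=(1/n,n]\times[t_0-n,t_0],\quad \Gamma_n(t)=\int_{B_n}(h_t-h_{t_0})\,\dd\mu,\quad \Lambda_n=K(n)\int_{(1/n,n]}x\,\nu(\dd x).
\end{equation}

\begin{lemma}\label{l.blocks}
Let $m_+=\infty$. Then $\Lambda_n\to\infty$, and $\Gamma_n'/\Lambda_n$ converges uniformly on $[t_0,t_0+\tau_0]$ to a strictly positive continuous function. Moreover, $\liminf\mu(B_n)/\Lambda_n^2>0$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{mpm}. We have $\Gamma_n'(t)/\Lambda_n=(K(t-t_0+n)-K(t-t_0))/K(n)$. Also
\[
0\le K(n+\tau_0)-K(n)\le\int_n^{n+1}\big(K(u+\tau_0)-K(u-1)\big)\,\dd u\to0,
\]
because the integrand is square-integrable on $\R$. So the limit is $1-K(t-t_0)/K(\infty)$. The last claim follows from $\Gamma_n(t_0+\tau_0)\le\mu(B_n)^{1/2}\|h_{t_0+\tau_0}-h_{t_0}\|$.
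\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.inst}]
Replacing $(L,\sigma)$ by $(-L,-\sigma)$ if necessary, we may assume $m_+=\infty$ and $\ell_->0$. Then $\{\sigma'<0\}$ has positive Lebesgue measure, and for some $c>0$ so does
\[
\mathcal G=\{y\in\R:\ \sigma(y-\rho)>\sigma(y+\rho)\text{ for all }0<\rho\le4c\}.
\]

\underline{Part I: growth of one mode.} Let $A$ be a window and $0<r\le c$. Let $\zeta$ be measurable with respect to both $\F^A$ and $\F_0$, with finitely many values, all in $\mathcal G$. We claim that there are a window $B\subset\{s\le0\}\setminus A$ and an arbitrarily small $t>0$ such that
\begin{equation}\label{onemode}
\E|X^{A\cup B}(t)-\xi|>2c\qquad\text{for }\xi=\zeta+r\varsigma,\quad\varsigma=(-1)^{N(B)} .
\end{equation}
For $y\in\mathcal G$ let $\rho_y$ solve $\rho_y'=\sigma(y-\rho_y)-\sigma(y+\rho_y)$ with $\rho_y(0)=r$. The right-hand side is positive on $[r,4c]$. Hence there is $R$ with $\rho_\zeta(R)\ge4c$ surely.

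Take $B=B_n\setminus A$ with $t_0=0$ in \eqref{blocks}, and let $\Gamma(t)=\int_Bh_t\,\dd\mu$. By Lemma~\ref{l.blocks}, for large $n$ there are $\tau_n\to0$ with $\Gamma(\tau_n)=R$. Put
\[
\rho(t)=\rho_\zeta(\Gamma(t)),\qquad Y(t)=\zeta+\rho(t)\varsigma .
\]
Removing a point of $B$ changes the sign of $\varsigma$ and leaves $\zeta$ unchanged. Therefore
\[
\delta_B\big(\dot h_t\sigma(Y)\big)=\sigma(\zeta-\rho\varsigma)\int_B\dot h_t\,\dd N-\sigma(\zeta+\rho\varsigma)\Gamma'=\dot Y+\sigma(\zeta-\rho\varsigma)\dot M^B .
\]
With $X=X^{A\cup B}$ it follows that
\[
X(t)-Y(t)=\int_0^t\Big(b(X)-b(Y)+\delta_B\big(\dot h_u(\sigma(X)-\sigma(Y))\big)\Big)\dd u+\mathcal R(t),
\]
where
\[
\mathcal R(t)=\int_0^t\sigma(\zeta-\rho\varsigma)\,\dd M^B+\int_0^t\big(b(Y)+\delta_A(\dot h_u\sigma(X))\big)\,\dd u .
\]
On $[0,\tau_n]$ the process $Y$ is bounded uniformly in $n$, and $\sigma(\zeta-\rho\varsigma)$ has total variation at most $2\ell\|\sigma\|_\infty R$. Integration by parts, Lemma~\ref{l.max} and \eqref{dual} show that
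\[
\sup_{t\le\tau_n}\E|\mathcal R(t)|\le C\Big(\|H_{\tau_n}\|+\tau_n+\int_AH_{\tau_n}\,\dd\mu\Big)\to0 .
\]
By \eqref{dual} and Gronwall's lemma, $\E|X(\tau_n)-Y(\tau_n)|\le e^{\ell_b\tau_n+2\ell R}\sup_{t\le\tau_n}\E|\mathcal R(t)|\to0$. Since $|Y(\tau_n)-\xi|\ge3c$, this proves \eqref{onemode}.

\underline{Part II: superposition.} Let $\mathcal G'$ be the set of those points of $\mathcal G$ at which $\mathcal G$ has Lebesgue density one. If $\zeta$ has finitely many values, all in $\mathcal G'$, then there are arbitrarily small $r>0$ for which the same holds for $\zeta\pm r$.

Fix $\xi_0=y_0\in\mathcal G'$, $A_0=\emptyset$ and an exhaustion $(Z_j)$. Given $\xi_{j-1}$ and $A_{j-1}$, choose $r_j>0$ such that $\xi_{j-1}\pm r_j$ takes values in $\mathcal G'$ and
\[
r_j\le2^{-j}\min\{\eps,\ c/(1+C_{A_i}):\ i<j\}.
\]
Part I with $\zeta=\xi_{j-1}$ and $A=A_{j-1}\cup Z_j$ provides $\xi_j$, a window $A_j=A\cup B$ and a time $t_j\le T/j$ satisfying \eqref{onemode}. The uniform limit $\xi$ of the $\xi_j$ satisfies $|\xi-y_0|\le\eps$ and $|\xi-\xi_j|\le c/(1+C_{A_j})$. The assertion now follows from \eqref{stab}.
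\end{proof}

\section{Existence and non-uniqueness without the trace condition}

\begin{theorem}\label{t.wild}
Let $f\in\mathcal K_1$ and $\xi=y_0\in\R$. Let $b$ be bounded and $\sigma$ non-constant.
\begin{enumerate}[\rm(i)]
\item If $m_++m_-<\infty$, then \eqref{sde} has exactly one solution.
\item If $m_++m_-=\infty$, then \eqref{sde} has infinitely many solutions in $C([0,T];\L^2)$. For every $t\in(0,T]$, their covariances $\E[X(t)M(t)]$ are dense in some interval of positive length.
\end{enumerate}
\end{theorem}

Case (ii) applies to every fractional L\'evy process, even if $L$ is a compensated Poisson process. We make no claim about the paths of these solutions.

The idea is to decouple the integrands from the solution. We start from a process $u$ with simple integrands $V$, for which $(u,V)$ lies inside the convex hull of the graph of $(\sigma,b)$. We then add fast waves that push $(u,V)$ towards the graph. Lemma~\ref{l.geom} selects the directions, Lemma~\ref{l.wave} supplies the waves, and Proposition~\ref{p.step} is the step of the iteration. Until the proof of the theorem we assume $m_+=\infty$.

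Let $\Sigma=(\sigma,b)$ and $\Pi(y)=(y,\Sigma(y))$. Let $\mathcal C$ be the relative interior of the convex hull of $\Sigma(\R)$, and put $\mathcal U=\R\times\mathcal C$. Neighbourhoods and directions are taken in the affine hull of $\mathcal U$. For $P=(u,V)$ define
\[
\Psi(P)=\inf\Big\{\sum_ip_iy_i^2:\ \sum_ip_i\Pi(y_i)=P\Big\},\qquad Q(P)=\Psi(P)-u^2,
\]
where the infimum runs over finite convex combinations. The function $\Psi$ is convex. The number $Q(P)$ is the infimum of the variances of the first coordinate in such representations of $P$. Averages over $\theta\in\mathbb T=\R/2\pi\mathbb Z$ are denoted by $\langle\cdot\rangle$.

\begin{lemma}\label{l.geom}
\begin{enumerate}[\rm(a)]
\item $Q$ is continuous on $\mathcal U$, and $|V-\Sigma(u)|^2\le(\ell^2+\ell_b^2)\,Q(u,V)$. For $V$ in a compact subset of $\mathcal C$ we have
\[
Q(u,V)\le C(1+u^2),\qquad|Q(u,V)-Q(u',V)|\le C(1+|u|+|u'|)|u-u'| .
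\]
\item For $P\in\mathcal U$ and $\eps>0$ there are a neighbourhood $O$ of $P$, a direction $e=(\alpha,\beta,\gamma)$ with $\alpha\beta\neq0$, and a real trigonometric polynomial $\psi$ with $\langle\psi\rangle=0$, such that the following holds. For $P'\in O$, $\chi\in[0,1]$ and $\theta\in\mathbb T$, the points $P'+\chi\psi(\theta)e$ stay in a compact subset of $\mathcal U$, and
\begin{equation}\label{gain}
\langle Q(P'+\chi\psi e)\rangle+\chi^2\alpha^2\langle\psi^2\rangle\le Q(P')+\eps,\qquad\alpha^2\langle\psi^2\rangle\ge\tfrac15Q(P')-\eps .
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in the appendix. We also need an elementary mixing property. If $B_n$ are windows and $\mu(B_n)(1-\cos\omega_n)\to\infty$, then
\begin{equation}\label{mix}
\E\big[Ye^{\ii\omega_nN(B_n)}\big]\to0\qquad\text{uniformly for $Y$ in compact subsets of }\L^1 .
\end{equation}
Indeed, if $Y$ is $\F^A$-measurable for a window $A$, the modulus is at most $\E|Y|\exp(-\mu(B_n\setminus A)(1-\cos\omega_n))$. Such $Y$ are dense.

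\begin{lemma}\label{l.wave}
Let $J$ be a compact interval of length at most $\tau_0$ with left endpoint $t_0\ge0$, and let $\chi\in C^1(\R)$ be supported in its interior. Let $\1_E$ be local, $\alpha\beta\ne0$, and $\psi$ a trigonometric polynomial with mean zero. With the notation \eqref{blocks}, put
\[
\theta_n(t)=\Lambda_n^{-1/2}\Big(N(B_n)-\frac\beta\alpha\,\Gamma_n(t)\Big),\qquad F_n(t)=\1_E\,\chi(t)\,\psi(\theta_n(t)).
\]
Then, in $C([0,T];\L^2)$,
\begin{equation}\label{wave}
\int_0^\cdot F_n(r)\,\dd r\to0,\qquad\beta\int_0^\cdot F_n(r)\,M^\diamond(\dd r)-\alpha F_n\to0 .
\end{equation}
Moreover, $\E\,Y(\theta_n(t))\to\E\langle Y\rangle$ uniformly for $t\in J$ and for $Y$ in compact subsets of $\L^1(\P;C(\mathbb T))$.
\end{lemma}

\begin{proof}
By linearity it suffices to prove \eqref{wave} for $\psi(\theta)=e^{\ii m\theta}$ with an integer $m\ne0$. Set
\[
c=\beta/\alpha,\qquad\omega=m\Lambda_n^{-1/2},\qquad\phi_n=e^{-\ii\omega c\Gamma_n},\qquad G=\1_Ee^{\ii\omega N(B_n)},
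\]
so that $F_n=G\chi\phi_n$. The integral of $\phi_n\Gamma_n'/\Lambda_n$ over any subinterval of $J$ is at most $2/(|\omega c|\Lambda_n)$ in modulus, which tends to zero. By Lemma~\ref{l.blocks}, $\phi_n\to0$ weakly$^*$ in $\L^\infty(J)$. Hence
\begin{equation}\label{rl}
\sup_t\Big|\int_{t_0}^tp(r)\phi_n(r)\,\dd r\Big|\to0\qquad\text{for every }p\in\L^1(J).
\end{equation}
This gives the first limit in \eqref{wave}. It also shows that $g_t=\int_0^t\chi\phi_n\dot h_r\,\dd r$ satisfies $\sup_t\|g_t\|\to0$, by the DCT with the bound $|g_t|\le\|\chi\|_\infty H$.

The Hitsuda-Skorokhod integral in \eqref{wave} equals $\delta(Gg_t)$. Let $A$ be a window with $E\in\F^A$. Removing a point of $B_n\setminus A$ multiplies $G$ by $e^{-\ii\omega}$. So \eqref{simple}, applied with the window $A\cup B_n$, gives
\[
\delta(Gg_t)=\delta_A(Gg_t)+G\,I\big(g_te^{-\ii\omega\1_{B_n}}\1_{A^c}\big)+(e^{-\ii\omega}-1)\,G\int_{B_n\setminus A}g_t\,\dd\mu .
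\]
Since $|G|\le1$, the first two terms have $\L^2$-norm at most $C(A)\|g_t\|$. The same bound holds for $\int_{B_n\cap A}g_t\,\dd\mu$. An integration by parts yields
\[
\int_{B_n}g_t\,\dd\mu=\int_0^t\chi\phi_n\Gamma_n'\,\dd r=\frac1{-\ii\omega c}\Big(\chi(t)\phi_n(t)-\int_0^t\chi'\phi_n\,\dd r\Big).
\]
The last integral tends to zero uniformly by \eqref{rl}, and $(e^{-\ii\omega}-1)/(-\ii\omega)\to1$. Thus $\delta(Gg_t)-F_n(t)/c\to0$ in $C([0,T];\L^2)$.

Finally, $\mu(B_n)(1-\cos\omega)\to\infty$ by Lemma~\ref{l.blocks}. The last assertion follows from \eqref{mix} after approximating $Y$ by its Fej\'er means.
\end{proof}

\begin{definition}\label{d.sub}
A \emph{subsolution} is a process $P=(u,V)$, $V=(V^1,V^2)$, with the following properties.
\begin{enumerate}[(i)]
\item $V$ is adapted and is a finite sum of products of a continuous deterministic function and a local variable.
\item $u(t)=y_0+\int_0^tV^2(r)\,\dd r+\int_0^tV^1(r)\,M^\diamond(\dd r)$.
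\item For each $\tau>0$, the values of $V$ on $[\tau,T]$ lie in a deterministic compact subset of $\mathcal C$.
\item $V(0)=\Sigma(y_0)$, and the \emph{defect} $q(t)=\E\,Q(P(t))$ tends to zero as $t\downarrow0$.
\end{enumerate}
\end{definition}

By \eqref{simple}, the process $u$ in (ii) exists and is adapted and continuous in $\L^2$. By Lemma~\ref{l.geom}(a), $t\mapsto Q(P(t))$ is then continuous in $\L^1$.

\begin{proposition}\label{p.step}
For every subsolution $P$ and $\eps>0$ there is a subsolution $P'=(u',V')$, with defect $q'$, such that $v(t)=\E|u'(t)-u(t)|^2$ satisfies, for all $t\in[0,T]$,
\[
q'(t)+v(t)\le q(t)+4\eps,\qquad v(t)\ge\tfrac1{10}q(t)-4\eps,\qquad\big|\E[(u'(t)-u(t))M(t)]\big|\le\eps .
\]
\end{proposition}

\begin{proof}
\underline{Part I: localisation.} Choose $\tau\in(0,T/2)$ with $q\le\eps$ on $[0,2\tau]$, and a compact set $\mathcal C_0\subset\mathcal C$ containing the values of $V$ on $[\tau,T]$. By uniform integrability there is $R$ such that
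\begin{equation}\label{ui}
\E[Q(P(t))\1_E]\le\eps\qquad\text{for all $t$, whenever }\P(E)\le R^{-2}\sup_r\E\,u(r)^2 .
\end{equation}
By compactness we can partition $[-R,R]\times\mathcal C_0$ into finitely many Borel sets $\mathcal D_j$ and find $\rho>0$ such that the $\rho$-neighbourhood of $\mathcal D_j$ lies in a set $O_j$ from Lemma~\ref{l.geom}(b). Denote the associated data by $e_j=(\alpha_j,\beta_j,\gamma_j)$ and $\psi_j$.

Let $\Delta\le\min\{\tau,\tau_0/2\}$, and let $A$ be a window such that $V$ is $\F^A$-measurable. For the finitely many $i\ge0$ with $t_i:=\tau+i\Delta<T$ put
\[
J_i=[t_i,t_i+2\Delta],\qquad\hat u_i=\E[u(t_i)\mid\F^A],\qquad\hat P_i=(\hat u_i,V(t_i)).
\]
Let $\eta>0$, to be fixed in Part III. Taking $\Delta$ small and $A$ large, we achieve that for $t\in J_i\cap[0,T]$
\begin{equation}\label{close}
|V(t)-V(t_i)|<\rho\ \text{ surely},\qquad\P\big(|P(t)-\hat P_i|\ge\rho\big)\le\eta .
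\end{equation}
Choose $C^1$-functions $0\le\chi_i\le1$, supported in the interior of $J_i$ and equal to one on its middle half.

The intervals $J_i$ overlap, and a random sign will decide which of them are used. By \eqref{mix} there is a window $B\subset\{s\le0\}$ such that $\varsigma=(-1)^{N(B)}$ satisfies $|\E[\varsigma\,Q(P(t))]|\le\eps$ for all $t$. The events
\[
E_{ij}=\{\hat P_i\in\mathcal D_j,\ \varsigma=(-1)^i\}
\]
belong to $\F_{t_i}$ and have local indicators. For each $t$, those with $\chi_i(t)\neq0$ are pairwise disjoint.

\underline{Part II: the perturbation.} Let $F_n^{ij}$ be the wave of Lemma~\ref{l.wave} for the data $J_i,\chi_i,E_{ij},\alpha_j,\beta_j,\psi_j$. Put
\[
V_n=V+\sum_{i,j}F_n^{ij}\,(\beta_j,\gamma_j),
\]
and define $u_n$ from $V_n$ by Definition~\ref{d.sub}(ii). The process $V_n$ is adapted and equals $V$ on $[0,\tau]$. On $E_{ij}$ we have $(\hat u_i,V(t))\in O_j$ for $t\in J_i\cap[0,T]$, by \eqref{close}. So on $[\tau,T]$ the values of $V_n$ lie in a compact subset of $\mathcal C$ that does not depend on $n$ or $\eta$. Hence $(u_n,V_n)$ is a subsolution. By \eqref{wave},
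\[
u_n-u-\sum_{i,j}\alpha_jF_n^{ij}\to0\qquad\text{in }C([0,T];\L^2).
\]
Let $q_n$ be its defect and $v_n(t)=\E|u_n(t)-u(t)|^2$. We combine the last display with Lemma~\ref{l.geom}(a) and the last assertion of Lemma~\ref{l.wave}. Uniformly in $t\in[\tau,T]$ we get $\E[(u_n(t)-u(t))M(t)]\to0$ and
\begin{align*}
v_n(t)&\to\sum_{i,j}\P(E_{ij})\,\chi_i(t)^2\alpha_j^2\langle\psi_j^2\rangle,\\
q_n(t)-q(t)&\to\sum_{i,j}\E\Big[\1_{E_{ij}}\Big(\big\langle Q\big(P(t)+\chi_i(t)\psi_je_j\big)\big\rangle-Q(P(t))\Big)\Big].
\end{align*}

\underline{Part III: the estimates.} On $E_{ij}\cap\{|P(t)-\hat P_i|<\rho\}$ we have $P(t)\in O_j$, so \eqref{gain} applies. For each $t$ at most two indices $i$ contribute, and the remaining events have total probability at most $2\eta$. On them all the terms in \eqref{gain} are bounded by $C(1+u(t)^2)$ with $C$ independent of $\eta$. We fix $\eta$ so small that they contribute at most $\eps$. Then $\lim_n(q_n(t)+v_n(t))\le q(t)+2\eps$.

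If $t\ge2\tau$, there is $i$ with $\chi_i(t)=1$. By \eqref{gain}, \eqref{ui} and the choice of $\varsigma$,
\[
\lim_nv_n(t)\ge\tfrac15\E\big[Q(P(t))\1_{\{|\hat u_i|\le R,\ \varsigma=(-1)^i\}}\big]-2\eps\ge\tfrac1{10}q(t)-3\eps .
\]
For $t\le2\tau$ this lower bound is trivial, since $q(t)\le\eps$. Thus $P'=(u_n,V_n)$ has the required properties for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wild}]
(i) Condition \eqref{sign} holds, so Theorem~\ref{t.wp} gives a solution. Since $H\in\L^1(\mu)$, a comparison of \eqref{def} with \eqref{dual} shows that every solution satisfies \eqref{trunc} with $A=Z$. The first estimate in \eqref{dual} and Gronwall's lemma give uniqueness.

(ii) By symmetry we may assume $m_+=\infty$. Fix $V_*\in\mathcal C$ and put
\[
\lambda(t)=\min\{1,\,t+\|H_t\|\},\qquad V_0(t)=(1-\lambda(t))\Sigma(y_0)+\lambda(t)V_* .
\]
Define $u_0$ by Definition~\ref{d.sub}(ii). As $V_0$ is deterministic and bounded, $\|u_0(t)-y_0\|_{\L^2}\le C\lambda(t)$. By convexity,
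\[
\Psi(u_0,V_0)\le(1-\lambda)y_0^2+\lambda\,\Psi\big(y_0+(u_0-y_0)/\lambda,\,V_*\big).
\]
So Lemma~\ref{l.geom}(a) shows that the defect tends to zero as $t\downarrow0$, and $(u_0,V_0)$ is a subsolution.

Apply Proposition~\ref{p.step} repeatedly with $\eps_n=\eps(9/10)^n$. The resulting subsolutions $(u_n,V_n)$ satisfy
\[
\sup q_{n+1}\le\tfrac9{10}\sup q_n+8\eps_n,\qquad\sup_t\E|u_{n+1}(t)-u_n(t)|^2\le\sup q_n+4\eps_n .
\]
Hence $\sup q_n\le C(n+1)(9/10)^n$, and $u_n$ converges in $C([0,T];\L^2)$ to an adapted process $X$. By Lemma~\ref{l.geom}(a), $V_n\to\Sigma(X)$ in the same space. Passing to the limit in \eqref{def} shows that a measurable version of $X$ solves \eqref{sde}.

Furthermore, $\E[X(t)M(t)]$ differs by at most $10\eps$ from
\[
\E[u_0(t)M(t)]=\int_0^tV_0^1(r)\int_Z\dot h_rh_t\,\dd\mu\,\dd r .
\]
This is a strictly increasing affine function of $V_*^1$, because $\dot h_rh_t\ge0$, $\|h_t\|>0$ and $\lambda>0$ on $(0,T]$. Since $\eps>0$ and $V_*^1\in(\inf\sigma,\sup\sigma)$ are arbitrary, the proof is complete.
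\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l.max}]
Let $z_i$ be the points of a Poisson random measure with intensity $2\mu$ on $A$, and let $\varsigma_i$ be independent symmetric signs. Symmetrisation with an independent copy of $N$ gives
\[
\E\sup_{r\le t}|M^A(r)|\le\E\sup_{r\le t}\Big|\sum_i\varsigma_ih_r(z_i)\Big| .
\]
Condition on the points and put $F(r)=\sum_iH_r(z_i)^2$. For $r\le r'$ we have $\sum_i(h_{r'}-h_r)^2(z_i)\le F(r')-F(r)$. So the Rademacher process is sub-Gaussian for a pseudometric in which $[0,t]$ is covered by $1+F(t)/\eps^2$ balls of radius $\eps$. Dudley's entropy bound \cite[Chapter 11]{LT91} estimates its expected supremum by $C\sqrt{F(t)}$. Since $\E F(t)=2\|H_t\1_A\|^2$, the inequality follows. Applying it to $A_m\setminus A_n$ gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.geom}]
(a) The bound for $|V-\Sigma(u)|$ follows from Jensen's inequality and the Lipschitz property.

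Let $\mathcal C_0\subset\mathcal C$ be compact. There are $y_1,\dots,y_n$ such that the convex hull $\mathcal C_1$ of the $\Sigma(y_i)$ contains a relative neighbourhood of $\mathcal C_0$. As $\Sigma$ is bounded, there is $\vartheta\in(0,1)$ with $(V-\vartheta\Sigma(y))/(1-\vartheta)\in\mathcal C_1$ for all $V\in\mathcal C_0$ and $y\in\R$. So $V$ is the mean of $\Sigma$ under a law that gives weight $\vartheta$ to $y$ and the remaining weight to the $y_i$. The choices $y=\pm(|u|+\max_i|y_i|)/\vartheta$ give two laws whose means lie on either side of $u$. A mixture of them represents $(u,V)$, and hence $0\le\Psi(u,V)\le C(1+u^2)$. Continuity and the Lipschitz estimate now follow from the convexity of $\Psi$.

(b) Choose a representation of $P=(u,V)$ with $\sum p_iy_i^2<\Psi(P)+\eps$. By Carath\'eodory's theorem, applied to the points $(\Pi(y),y^2)\in\R^4$, five points suffice. We may assume that all weights lie in $(0,1)$, listing a single point twice if necessary. For some $i$ we have $p_i(y_i-u)^2\ge Q(P)/5$. Put $p=p_i$ and $P^+=\Pi(y_i)$, and let $P^-$ be the barycentre of the other points. Then
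\[
P=pP^++(1-p)P^-,\qquad p\Psi(P^+)+(1-p)\Psi(P^-)<\Psi(P)+\eps .
\]
Let $e=P^+-P^-$. Let $\psi_0$ equal $1-p$ on an arc of relative length $p$ and $-p$ elsewhere. Then $\langle\psi_0\rangle=0$ and $\alpha^2\langle\psi_0^2\rangle\ge Q(P)/5$.

Take for $\psi$ a Fej\'er mean of $\psi_0$ of high order, multiplied by a constant slightly less than one, so that $\alpha^2\langle\psi^2\rangle>Q(P)/5-\eps$. The points $P+\chi\psi(\theta)e$ stay in a compact part of the open segment between $P^-$ and $P^+$. This segment lies in $\mathcal U$, because it contains $P\in\mathcal U$ and its endpoints belong to the closure of $\mathcal U$. By convexity and $\langle\psi\rangle=0$,
\[
\langle\Psi(P+\chi\psi e)\rangle\le p\Psi(P^+)+(1-p)\Psi(P^-)<\Psi(P)+\eps .
\]
Subtracting $u^2$ gives \eqref{gain} at $P'=P$, with strict inequalities. These persist, uniformly in $\chi$, under small changes of $P$ and $e$. Since $\sigma$ is not constant, neither of the first two coordinates is constant on $\mathcal U$. So a small change of $e$ achieves $\alpha\beta\ne0$.
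\end{proof}

\end{document}
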